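\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}
\newcommand{\bs}{\mathbf s}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}

\title{Chain and Splitter Theorems for Highly Connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
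\begin{abstract}
We prove analogues of Tutte's Wheels-and-Whirls Theorem and Seymour's
Splitter Theorem at every level of connectivity. We give an explicit
sequence $(s_0,s_1,\ldots)$, with $s_0=0$ and $s_1=1$, such that for every
$t\ge2$, each sufficiently large $(s_0,\ldots,s_t)$-connected matroid has
an $(s_0,\ldots,s_t)$-connected proper minor obtained by removing a number
of elements bounded in terms of $t$. Over a fixed finite field, and with a
sequence adapted to the field, the removal can also preserve any given
large and sufficiently connected proper minor.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Tutte~\cite{Tutte66} showed that a $3$-connected matroid with at least
four elements, other than a wheel or a whirl, stays $3$-connected when a
suitable element is deleted or contracted. By Seymour's Splitter
Theorem~\cite{Sey80}, the element can be chosen so that a copy of a given
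$3$-connected proper minor survives. These results underlie most inductive
arguments about $3$-connected matroids. Statements of these two kinds, in
which a bounded number of elements may be removed, are called \emph{chain
theorems} and \emph{splitter theorems}. Rajan~\cite{Rajan87} showed that
there is no chain theorem for $4$-connected matroids. To go further, one
has to tolerate separations with a small side.

The \emph{order} of a set $X$ in a matroid $M$ is
\[
 \lambda_M(X)=r_M(X)+r_M(E(M)\setminus X)-r(M).
\]
Let $\bs=(s_0,\ldots,s_t)$. Following Brettell, Jowett, Oxley, Semple, and
Whittle~\cite{BJOSW25}, we call $M$ \emph{$\bs$-connected} if, whenever
$X$ has order $i\le t$, either $X$ or its complement has at most $s_i$
elements. Thus $k$-connected means $(0,1,\ldots,k-2)$-connected.

The case $t=2$ has been studied at length. Chain theorems were proved by
Hall~\cite{Hall05} for $(0,1,5)$-connected matroids, by Geelen and
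Zhou~\cite{GZ08} for $(0,1,4)$-connected matroids, and by Chun, Mayhew, and
Oxley~\cite{CMO11} for $(0,1,3)$-connected binary matroids. Sequential
variants appear in~\cite{GW01,OSW08}. For binary matroids, Geelen and
Zhou~\cite{GZ06} proved a splitter theorem in which the given minor is
$(0,1,3)$-connected and the intermediate matroids are $(0,1,5)$-connected.
The version with $(0,1,3)$-connected intermediate matroids is the outcome
of a series of papers ending with~\cite{CMO16}.

Much less is known for larger $t$. Geelen, Gerards, Robertson, and
Whittle~\cite{GGRW03} showed that an element can be removed at the cost of
doubling the bounds $s_i$, so the bounds deteriorate under iteration.
Brettell et al.~\cite{BJOSW25} and Li and Chen~\cite{LC26} find a well
connected minor that retains a tangle, but do not bound the number of
elements removed. We know of no chain or splitter theorem with $t\ge3$.
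The following problem, in our wording, continues the work just described.

\begin{problem}\label{prob:main}
Is there, for every $t$, a sequence $\bs=(0,1,s_2,\ldots,s_t)$ such that
the $\bs$-connected matroids satisfy a chain theorem? Is there a
corresponding splitter theorem?
\end{problem}

We answer the first question for all matroids, and the second for matroids
over a finite field. The admissible sequences and the constants $g_t$ are
defined in~\eqref{eq:constants} and~\eqref{eq:admissible} below.

\begin{theorem}\label{thm:chain}
Let $\bs=(s_0,\ldots,s_t)$ be $(1,0)$-admissible. Every $\bs$-connected
matroid $M$ with more than $4s_t$ elements has an $\bs$-connected minor
$M'$ with
\[
 1\le|E(M)|-|E(M')|\le g_t.
\]
\end{theorem}

\begin{theorem}\label{thm:splitter}
Let $q$ be a prime power, let $\rho\ge1$, and let $\bs=(s_0,\ldots,s_t)$ be
$(q,\rho)$-admissible. Let $M$ be an $\bs$-connected
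$\GF(q)$-representable matroid. Let $N$ be a proper minor of $M$ that has
more than $3s_t$ elements and is $(0,1,\rho,\ldots,\rho)$-connected, where
this sequence has $t+1$ terms. Then $M$ has an $\bs$-connected minor $M'$
such that $N$ is a minor of $M'$ and
\[
 1\le|E(M)|-|E(M')|\le g_t.
\]
\end{theorem}

Given integers $q\ge1$ and $\rho\ge0$, put $n_0=0$ and $n_1=1$, and for
$h\ge2$ let
\begin{equation}\label{eq:constants}
\begin{aligned}
 L_h&=(\rho+1)\bigl(q^{(\rho+h+1)^2}+n_{h-1}+1\bigr)^{2h+3},
 &d_h&=(\rho+h)(L_h+1)^2,\\
 n_h&=3n_{h-1}d_h^{\,L_h+1},
 &g_h&=5n_{h+1}^2.
\end{aligned}
\end{equation}
A sequence $(s_0,\ldots,s_t)$ of integers with $t\ge2$ is
\emph{$(q,\rho)$-admissible} if
\begin{equation}\label{eq:admissible}
 s_0=0,\qquad s_1=1,\qquad s_i\ge s_{i-1}+g_i\quad(2\le i\le t).
\end{equation}
These conditions do not otherwise involve $t$, so the initial segments of
one infinite sequence serve for all $t$. In both theorems, $M$ and $M'$
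satisfy the same bounds. As in~\cite{GZ06}, the minor $N$ is required to be
better connected than $M'$. The constants are very large, and our results
do not recover the sharp theorems for $t=2$ quoted above.

The method comes from Li and Chen~\cite{LC26}. They shrink a titanic set
by deletions and contractions inside it, keeping it titanic and of the same
order. The change cannot be detected from the complement of the set, and
every separation of the resulting minor can be uncrossed with the set. They
use this, one order at a time, to bound the small sides of separations. We
perform such an operation at the least order at which $M$ has an oversized
side. Two further things are needed. The operation must remove few elements
and retain $N$. It must also not allow a small piece of the set to be
added, without increasing the order, to an outside set that already has
$s_i$ elements. (For order two, a related phenomenon is studied
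in~\cite{OSW12}.) We meet both requirements in one of two ways. Either we
cut a layer out of a long chain of separations whose intervals all have the
same order, or we remove one element together with the pieces that its
removal sets free.

Notation and basic lemmas are collected in
Section~\ref{sec:preliminaries}. Section~\ref{sec:chains} shows how to
shorten a chain of separations, and is the only place where
representability is used. Section~\ref{sec:minors} gives conditions under
which shrinking a titanic set preserves connectivity. In
Section~\ref{sec:bounds} we show that these conditions can be met by
removing boundedly many elements, and deduce both theorems.

\section{Preliminaries}
\label{sec:preliminaries}

Matroids are finite, and undefined terminology follows
Oxley~\cite{Oxley11}. Minors retain the labels of their elements. Parts of
a partition are allowed to be empty. We have
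$\lambda_M(X)=r_M(X)+r_{M^*}(X)-|X|$. The function $\lambda_M$ is
nonnegative, takes the same value on a set and its complement, and satisfies
\begin{align}
 \lambda_M(X\cap Y)+\lambda_M(X\cup Y)
 &\le\lambda_M(X)+\lambda_M(Y),\label{eq:sub}\\
 \lambda_M(X\setminus Y)+\lambda_M(Y\setminus X)
 &\le\lambda_M(X)+\lambda_M(Y).\label{eq:posi}
\end{align}
For disjoint sets $Z$ and $C$, put
\[
 \sqcap_M(Z,C)=r_M(C)-r_{M/Z}(C)=r_M(Z)+r_M(C)-r_M(Z\cup C).
\]
This quantity is nonnegative, is at most $|C|$, and is nondecreasing in $Z$.

The next lemma is standard. Part~(iii) is~\cite[Lemma~4.1]{LC26}.

\begin{lemma}\label{lem:drop}
Let $K=(M/C)\setminus D$, and put $R=C\cup D$.
\begin{enumerate}
\item For $Z\subseteq E(K)$, we have
$\lambda_M(Z)-\lambda_K(Z)=\sqcap_M(Z,C)+\sqcap_{M^*}(Z,D)\le|R|$.
\item For $X\subseteq E(M)$, we have
$\lambda_K(X\setminus R)\le\lambda_M(X)$.
\item Suppose that $R\subseteq H$ and
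$\lambda_K(H\setminus R)=\lambda_M(H)$. Then
$\lambda_K(Z\setminus R)=\lambda_M(Z)$ for every $Z\subseteq E(M)$ that
contains $H$ or is disjoint from $H$.
\item If $e\notin Z$ and $\lambda_{M/e}(Z)<\lambda_M(Z)$, then
$e\in\cl_M(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r_K(Z)=r_M(Z)-\sqcap_M(Z,C)$ and
$r_{K^*}(Z)=r_{M^*}(Z)-\sqcap_{M^*}(Z,D)$. This gives~(i), and~(iv) is
immediate from~(i). It suffices to prove~(ii) when $|R|=1$. In that case,
apply~(i) to whichever of $X$ and its complement avoids $R$. In~(iii), the
difference in~(i) vanishes at $E(M)\setminus H$. Being nonnegative and
nondecreasing, it vanishes on all subsets of $E(M)\setminus H$. Taking
complements deals with the sets that contain $H$.
\end{proof}

We need Tutte's linking theorem~\cite{Tutte65}; see
also~\cite[Theorem~8.5.2]{Oxley11}.

\begin{theorem}\label{thm:tutte}
Let $A\subseteq B\subseteq E(M)$, and let $p$ be the least order of a set
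$Z$ with $A\subseteq Z\subseteq B$. Then $M$ has a minor $K$ with ground
set $E(M)\setminus(B\setminus A)$ such that $\lambda_K(A)=p$.
\end{theorem}

Every minor $N$ of $M$ can be written as $(M/C)\setminus D$ with $C$
independent and $D$ coindependent~\cite[Lemma~3.3.2]{Oxley11}. Once such a
pair is fixed, we put
\[
 M_R=\bigl(M/(C\cap R)\bigr)\setminus(D\cap R)
 \qquad(R\subseteq C\cup D),
\]
and abbreviate $M_{\{e\}}$ to $M_e$. Each $M_R$ has $N$ as a minor.

\begin{lemma}\label{lem:exceptional}
Let $N$, $C$, and $D$ be as above, and let $H\subseteq E(M)$. There is a
set $H_0$ with $H\cap E(N)\subseteq H_0\subseteq H$ and
\[
 |H_0|\le|H\cap E(N)|+\lambda_M(H)-\lambda_N(H\cap E(N))
\]
such that $\lambda_{M_R}(H\setminus R)=\lambda_M(H)$ for every
$R\subseteq H\setminus H_0$.
\end{lemma}

\begin{proof}
Put $O=E(M)\setminus H$. Let $C_1$ be a maximal subset of $C\cap H$ that is
independent in $M/O$, and let $D_1$ be a maximal subset of $D\cap H$ that
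is independent in $M^*/O$. Put $H_0=H\setminus(C_1\cup D_1)$. If
$R\subseteq C_1\cup D_1$, then $\sqcap_M(O,C\cap R)$ and
$\sqcap_{M^*}(O,D\cap R)$ are zero. Hence
$\lambda_{M_R}(O)=\lambda_M(O)$ by Lemma~\ref{lem:drop}(i).

Let $S=H\setminus E(N)$. Since $C$ is independent and $D$ is coindependent,
\[
 |H_0\setminus E(N)|
 =\sqcap_M(O,C\cap H)+\sqcap_{M^*}(O,D\cap H)
 =\lambda_M(O)-\lambda_{M_S}(O).
\]
By Lemma~\ref{lem:drop}(ii),
$\lambda_{M_S}(O)\ge\lambda_N(O\cap E(N))=\lambda_N(H\cap E(N))$.
\end{proof}

The following notion is taken from~\cite{RS91,GGW09}.

\begin{definition}\label{def:titanic}
A set $H$ is \emph{titanic} in $M$ if it cannot be partitioned into three
sets, each of order less than $\lambda_M(H)$.
\end{definition}

\section{Shortening chains of separations}
\label{sec:chains}

In this section, $N$ is a minor of $M$, and either $q=1$ and $N$ is empty,
or $M$ is $\GF(q)$-representable. We write $E=E(M)$ and
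$\lambda=\lambda_M$.

A \emph{linked chain of order $p$ and length $L$} is a sequence
$A_0\subsetneq A_1\subsetneq\cdots\subsetneq A_L$ of sets of order $p$ such
that every set between $A_0$ and $A_L$ has order at least $p$. Its
\emph{layers} are the sets $A_{j+1}\setminus A_j$. Every subsequence of a
linked chain is a linked chain.

\begin{lemma}\label{lem:interval}
If $A\subseteq A'\subseteq B'\subseteq B$ are sets of order $p$ in a matroid
$K$, then
\[
 \lambda_K(B'\setminus A')\le\lambda_K(B\setminus A)\le2p.
\]
\end{lemma}

\begin{proof}
The sets $B\setminus A$ and $B'$ have union $B$, so~\eqref{eq:sub} gives
$\lambda_K(B'\setminus A)\le\lambda_K(B\setminus A)$. Since
$A'\setminus(B'\setminus A)=A$, applying~\eqref{eq:posi} to $B'\setminus A$
and $A'$ gives $\lambda_K(B'\setminus A')\le\lambda_K(B'\setminus A)$. The
last inequality is~\eqref{eq:posi} applied to $A$ and $B$.
\end{proof}

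The next proof follows the pigeonhole argument for nested separations used
in~\cite{GGW02,GHW05,KKKO23}.

\begin{lemma}\label{lem:pump}
Let $A_0,\ldots,A_L$ be a linked chain of order $p$ with
$L\ge q^{(\rho+p)^2}$. Suppose that $|A_0\cap E(N)|\le\rho$ and that no
layer meets $E(N)$. Then there are indices $j<l$ and a minor $K$ of $M$
with ground set $E\setminus(A_l\setminus A_j)$ such that
$\lambda_K(A_j)=p$ and $N$ is a minor of $K$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:tutte}, there is a partition $(C',D')$ of
$A_L\setminus A_0$ such that $A_0$ has order $p$ in $(M/C')\setminus D'$.
For $j\le l$, put $C_{jl}=C'\cap(A_l\setminus A_j)$. Let $K_{jl}$ be
obtained from $M$ by contracting $C_{jl}$ and deleting the rest of
$A_l\setminus A_j$. Lemma~\ref{lem:drop}(ii) gives
$\lambda_{K_{jl}}(A_j)=p$. If $N$ is empty, take $K=K_{01}$.

Otherwise, represent $M$ by vectors $(v_e)_{e\in E}$ over $\GF(q)$, and let
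$\spn X$ be the span of the vectors indexed by $X$. The space
$G_j=\spn{A_j}\cap\spn{E\setminus A_j}$ has dimension $p$. Fix $j\le l$,
and let $\pi$ be the quotient map with kernel $\spn{C_{jl}}$. The space
$U=\pi\spn{A_j}\cap\pi\spn{E\setminus A_l}$ has dimension
$\lambda_{K_{jl}}(A_j)=p$. If $u\in\spn{A_j}$ and
$w\in\spn{E\setminus A_l}$ satisfy $\pi(u)=\pi(w)$, then $u\in G_j$ and
$w\in G_l$. Hence $U\subseteq\pi(G_j)\cap\pi(G_l)$, and $\pi$ maps each of
$G_j$ and $G_l$ isomorphically onto $U$. We obtain an isomorphism
$\varphi_{jl}\colon G_j\to G_l$ such that, for $u\in\spn{A_j}$ and
$w\in\spn{E\setminus A_l}$,
\begin{equation}\label{eq:link}
 u-w\in\spn{C_{jl}}
 \quad\Longleftrightarrow\quad
 u\in G_j\text{ and }w=\varphi_{jl}(u).
\end{equation}
Since $C_{0l}=C_{0j}\cup C_{jl}$, it follows that
$\varphi_{0l}=\varphi_{jl}\circ\varphi_{0j}$.

Write $N=(M/C)\setminus D$, and put $T=A_0\cap E(N)$. For a vector $x$ of
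coefficients indexed by a subset of $E$, let $\hat x=\sum_e x_ev_e$. Define
\[
 \Theta_j=\bigl\{(x,z)\in\GF(q)^T\times G_0:
 \hat x-\varphi_{0j}(z)\in\spn{C\cap A_j}\bigr\}.
\]
These are $L+1$ subspaces of a space of dimension at most $\rho+p$. That
space has at most $q^{(\rho+p)^2}$ subspaces, so $\Theta_j=\Theta_l$ for
some $j<l$.

Put $C^*=(C\cap A_j)\cup C_{jl}\cup(C\setminus A_l)$. Let $x$ and $y$ be
indexed by $T$ and $E(N)\setminus T$, respectively. Note that
$E(N)\setminus T\subseteq E\setminus A_l$. We have
$\hat x+\hat y\in\spn C$ if and only if there is $z\in G_0$ with
\[
 (x,z)\in\Theta_l
 \qquad\text{and}\qquad
 \hat y+\varphi_{0l}(z)\in\spn{C\setminus A_l}.
\]
On the other hand, $\hat x+\hat y\in\spn{C^*}$ if and only if there are
$u\in\spn{A_j}$ and $w\in\spn{E\setminus A_l}$ with
\[
 \hat x-u\in\spn{C\cap A_j},\qquad
 u-w\in\spn{C_{jl}},\qquad
 \hat y+w\in\spn{C\setminus A_l}.
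\]
By~\eqref{eq:link}, this is the preceding condition with $\Theta_j$ in place
of $\Theta_l$. The vectors indexed by $E(N)$ therefore satisfy the same
linear relations modulo $\spn C$ as modulo $\spn{C^*}$. Thus
$N=(M/C^*)|E(N)$, which is a minor of $K_{jl}$.
\end{proof}

\begin{proposition}\label{prop:shorten}
Let $b\ge0$ be an integer, and put $\ell=q^{(\rho+p)^2}+b+1$. Let
$A_0,\ldots,A_L$ be a linked chain of order $p$ with
$L\ge(\rho+1)\ell^{2p+1}$ and $|A_L\cap E(N)|\le\rho$. Then there are a
subsequence $B_0\subsetneq B_1\subsetneq\cdots\subsetneq B_{b+2}$ and a
minor $K$ of $M$ with the following properties, where
$R=B_1\setminus B_0$.
\begin{enumerate}
\item $E(K)=E\setminus R$, and $N$ is a minor of $K$.
\item $\lambda_K(Z\setminus R)=\lambda(Z)$ whenever $Z\subseteq B_0$, or
$Z\supseteq B_1$, or $Z\cap B_1=\varnothing$.
\item All sets $B_{a'}\setminus B_a$ with $a<a'$ have the same order in $M$.
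\end{enumerate}
\end{proposition}

\begin{proof}
Some run of $\ell^{2p+1}$ consecutive layers avoids $E(N)$. Call the order
of the union of a run its \emph{value}. Divide the run into $\ell$ runs of
equal length. By Lemma~\ref{lem:interval}, none has larger value than the
whole run. If one has smaller value, pass to it and repeat. Values lie in
$\{0,\ldots,2p\}$, so we pass to a shorter run at most $2p$ times. We end
with a subsequence $A'_0,\ldots,A'_\ell$ whose layers avoid $E(N)$ and all
have the same order as $A'_\ell\setminus A'_0$. By
Lemma~\ref{lem:interval}, every set $A'_{a'}\setminus A'_a$ with $a<a'$ has
this order.

Apply Lemma~\ref{lem:pump} to $A'_0,\ldots,A'_{\ell-b-1}$, obtaining $j<l$
and $K$. Put $B_0=A'_j$ and $B_a=A'_{l+a-1}$ for $1\le a\le b+2$. Then~(i)
and~(iii) hold. Since $\lambda_K(B_0)=p$, Lemma~\ref{lem:drop}(iii) applies
to both $E\setminus B_0$ and $B_1$. This gives~(ii).
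\end{proof}

\section{Connectivity of minors}
\label{sec:minors}

We prove the two theorems together. From now on, $\bs$ is
$(q,\rho)$-admissible, $M$ is $\bs$-connected, $E=E(M)$, and
$\lambda=\lambda_M$. We assume that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(q,\rho)=(1,0)$, the matroid $N$ is empty, and $|E|>4s_t$.
\item $q$, $\rho$, $M$, and $N$ are as in Theorem~\ref{thm:splitter}.
\end{enumerate}
Fix $N=(M/C)\setminus D$ with $C$ independent and $D$ coindependent, and put
$\sigma=2n_2$. By~\eqref{eq:constants}, the sequence $(n_h)$ is increasing,
$\rho\le n_2$, and $n_{t+1}+3\sigma\le g_t\le s_t$. In both cases, $M$ is
$3$-connected and $|E|>3s_t$.

\begin{definition}\label{def:reduction}
A set $X\subseteq E$ is \emph{inner} if $|X\cap E(N)|\le\rho$ and
$|E\setminus X|>2s_t$. A \emph{clump} of a minor $K$ of $M$ is a set $X$
with $\lambda_K(X)=1$ and $2\le|X|\le\sigma$. A \emph{reduction} of $M$ is
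a minor $K$ such that
\begin{enumerate}
\item $N$ is a minor of $K$, and $1\le|E\setminus E(K)|\le n_{t+1}$;
\item $K$ is $(0,\sigma,s_2,\ldots,s_t)$-connected;
\item every family of pairwise disjoint clumps of $K$ has at most
$2n_{t+1}$ members.
\end{enumerate}
\end{definition}

Subsets of inner sets are inner.

\begin{lemma}\label{lem:inner}
Let $K$ be a minor of $M$ that has $N$ as a minor. If $(X,Y)$ is a partition
of $E(K)$ with $\lambda_K(X)\le t$, then $X$ or $Y$ is inner. Moreover, each
clump of $K$ contains at most one element of $N$.
\end{lemma}

\begin{proof}
In case~(a), the smaller part is inner and the second claim is trivial. In
case~(b), Lemma~\ref{lem:drop}(ii) gives $\lambda_N(X\cap E(N))\le t$. So
one part contains at most $\rho$ elements of $N$, and its complement has
more than $3s_t-\rho\ge2s_t$ elements. If $X$ is a clump, then
$\lambda_N(X\cap E(N))\le1$ and $|E(N)\setminus X|\ge2$. As $N$ is
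$3$-connected, $|X\cap E(N)|\le1$.
\end{proof}

The next lemma reduces our task to finding a reduction.

\begin{lemma}\label{lem:repair}
If $M$ has a reduction, then $M$ has an $\bs$-connected minor $M'$ such that
$N$ is a minor of $M'$ and $1\le|E\setminus E(M')|\le g_t$.
\end{lemma}

\begin{proof}
Let $K$ be a reduction. Then $K$ is connected and $|E(K)|>3\sigma$. If two
clumps meet, their union has order one by~\eqref{eq:sub}. Its complement has
more than $\sigma$ elements, so the union is a clump. Hence the maximal
clumps are pairwise disjoint.

Let $X$ be a maximal clump, and apply Lemma~\ref{lem:exceptional} to $K$,
$N$, and $X$. The set $X\cap E(N)$ is empty or is a single element of order
one in $N$. The lemma therefore gives a set $X_0$ with $|X_0|\le1$. Choose
$x\in X$ with $X_0\subseteq\{x\}$. We can remove $X\setminus\{x\}$ so that
$N$ remains a minor and $\{x\}$ has order one. By
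Lemma~\ref{lem:drop}(iii), this does not change the orders of the other
maximal clumps. We treat all of them in this way, one after another, and
call the result $M'$.

For $Z\subseteq E(M')$, let $\widetilde Z$ be the union of $Z$ and the
maximal clumps of $K$ that meet $Z$. Repeated use of
Lemma~\ref{lem:drop}(iii) gives $\lambda_{M'}(Z)=\lambda_K(\widetilde Z)$.
So $M'$ is $(0,\sigma,s_2,\ldots,s_t)$-connected. Suppose that
$\lambda_{M'}(Z)=1$. Replacing $Z$ by its complement if necessary, we have
$|\widetilde Z|\le\sigma$. Then $\widetilde Z$ is a singleton or lies in one
maximal clump, and hence $|Z|=1$. Thus $M'$ is $\bs$-connected. Finally,
$|E\setminus E(M')|\le n_{t+1}+2n_{t+1}\sigma\le g_t$.
\end{proof}

Removing a single element can create arbitrarily many clumps. In that event
we use a different element.

\begin{lemma}\label{lem:choice}
Let $e\in C\cup D$, and let $X$ be a clump of $M_e$. Then $X$ contains an
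element $f\in C\cup D$ such that $M_f$ has at most $\sigma$ pairwise
disjoint clumps.
\end{lemma}

\begin{proof}
By duality, assume that $e\in C$. Since $M$ is $3$-connected,
$\lambda(X)\ge2$. By Lemma~\ref{lem:drop}(iv), $M$ has a circuit $Q$ with
$e\in Q\subseteq X\cup\{e\}$. The set $C$ is independent, $N$ has no loops,
and $Q$ contains at most one element of $N$ by Lemma~\ref{lem:inner}. So $Q$
contains an element $f\in D$, and $f\in X$. Let $Y$ be a clump of
$M_f=M\setminus f$. By the dual argument, $Y\cup\{f\}$ contains a cocircuit
through $f$. A circuit and a cocircuit cannot share exactly one element, so
$Y$ meets $Q\setminus\{f\}$. This set has at most $\sigma$ elements.
\end{proof}

For the rest of this section, and in Propositions~\ref{prop:long}
and~\ref{prop:minimal}, $h$ is an integer with $2\le h\le t+1$ such that
\begin{equation}\label{eq:below}
 \text{every inner set of order $j<h$ has at most $n_j$ elements.}
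\end{equation}
The following theorem is our counterpart of~\cite[Theorem~4.2]{LC26}, which
concerns tangles. Condition~(A3) is what preserves the exact bounds $s_i$.

\begin{theorem}\label{thm:transfer}
Let $H$ be an inner set of order $h$ with $|H|>n_{h-1}$. Let $K$ be a minor
of $M$ such that $R=E\setminus E(K)$ is contained in $H$, and put
$H'=H\setminus R$. Assume the following.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\lambda_K(H')=h$, and $H'$ is titanic in $K$.
\item If $W\subseteq H'$ and $\lambda_K(W)=j<h$, then $|W|\le2n_{j+1}$.
\item If $W\subseteq H'$, $\lambda_K(W)<h$, and
$\lambda_K(H'\setminus W)=h$, then $\lambda(H\setminus W)=h$.
\end{enumerate}
Then $K$ is $(0,\sigma,s_2,\ldots,s_t)$-connected, and every clump of $K$ is
contained in $H'$.
\end{theorem}

\begin{proof}
Let $(X,Y)$ be a partition of $E(K)$ with $\lambda_K(X)=i\le t$ and
$|X|,|Y|>s_i$. We show that $i=1$ and that one of the parts is a subset of
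$H'$ with at most $\sigma$ elements. Since $|E\setminus H|>2s_t$, this
implies both conclusions.

As $H'$ is titanic, we may assume that $\lambda_K(Y\cap H')\ge h$. Put
$W=X\cap H'$. By Lemma~\ref{lem:drop}(iii), subsets of $E\setminus H$ have
the same order in $K$ and $M$. Applying~\eqref{eq:posi} in $K$ to $X$ and
$H'$ gives
\begin{equation}\label{eq:uncross}
 \lambda(X\setminus H)\le i+h-\lambda_K(H'\setminus W)\le i.
\end{equation}
The complement of $X\setminus H$ contains $Y$, and $M$ is $\bs$-connected.
Hence
\begin{equation}\label{eq:outside}
 |X\setminus H|\le s_{\lambda(X\setminus H)}\le s_t.
\end{equation}
It follows that $|Y\setminus H|>s_t$. If $\lambda_K(W)\ge h$, the same
argument with $X$ and $Y$ exchanged would give $|Y\setminus H|\le s_t$. So
$\lambda_K(W)<h$.

We claim that $\lambda(X\cup H)\ge h$. Otherwise $X\cup H$ has order at most
$t$. Its complement is $Y\setminus H$, so $|X\cup H|\le s_t$ and
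$Y\setminus H$ is not inner. By Lemma~\ref{lem:inner}, $X\cup H$ is inner.
This contradicts~\eqref{eq:below}, because $|H|>n_{h-1}$. Thus
$\lambda_K(X\cup H')=\lambda(X\cup H)\ge h$, and~\eqref{eq:sub} gives
$\lambda_K(W)\le i$. By~(A2), $|W|\le2n_{i+1}$.

Suppose that $\lambda(X\setminus H)=i$. Then~\eqref{eq:uncross} gives
$\lambda_K(H'\setminus W)=h$, so $\lambda(H\setminus W)=h$ by~(A3). The set
$H\setminus W$ contains $R$ and is disjoint from $X$. By
Lemma~\ref{lem:drop}(iii), $\lambda(X)=i$. This is impossible, since $M$ is
$\bs$-connected and $|X|,|Y|>s_i$.

Therefore $\lambda(X\setminus H)\le i-1$. In particular $i\ge1$,
and~\eqref{eq:outside} gives
\[
 |X|=|X\setminus H|+|W|\le s_{i-1}+2n_{i+1}.
\]
For $i\ge2$, the right side is at most $s_i$ by~\eqref{eq:admissible}, a
contradiction. So $i=1$. Then $X\setminus H=\varnothing$ and
$|X|\le2n_2=\sigma$.
\end{proof}

\section{Removal bounds}
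\label{sec:bounds}

We find a reduction in two situations. In both, put $b=n_{h-1}$ and $L=L_h$.
By~\eqref{eq:constants}, Proposition~\ref{prop:shorten} applies to every
linked chain of inner sets that has length $L$ and order at most $h+1$.

\begin{proposition}\label{prop:long}
Suppose that $A_0\subsetneq\cdots\subsetneq A_L$ are inner sets of order $h$
with $|A_0|>3b$ and $|A_L|\le n_h$. Then $M$ has a reduction.
\end{proposition}

\begin{proof}
By~\eqref{eq:below}, every inner set with more than $b$ elements has order
at least $h$, so the chain is linked. Take $B_0,\ldots,B_{b+2}$, $R$, and
$K$ from Proposition~\ref{prop:shorten}, and let $\mu$ be the common order
in its part~(iii). Put $H=B_{b+2}$ and $H'=H\setminus R$. By
Proposition~\ref{prop:shorten}(ii), we have
$\lambda_K(B_0)=\lambda_K(H')=h$, and
\begin{equation}\label{eq:above}
 \lambda_K(Z)=\lambda(Z\cup R)\ge h
 \qquad(B_0\subseteq Z\subseteq H').
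\end{equation}
Also, subsets of $B_0$ and subsets of $H\setminus B_1$ have the same order
in $K$ and $M$. We check the hypotheses of Theorem~\ref{thm:transfer}.

Let $W\subseteq H'$ have $\lambda_K(W)=j<h$. By~\eqref{eq:sub}
and~\eqref{eq:above}, $\lambda_K(W\cap B_0)\le j$. So
$|W\cap B_0|\le n_j\le b$. Then $B_0\setminus W$ has more than $b$ elements,
and $\lambda_K(B_0\setminus W)\ge h$. By~\eqref{eq:posi}, the set
$W_1=W\setminus B_0$ has order at most $j$, so $|W_1|\le n_j\le b$. This
proves~(A2). Three such sets $W$ cannot cover $B_0$, so~(A1) holds.

For~(A3), suppose in addition that $\lambda_K(H'\setminus W)=h$. The sets
$H'\setminus W$ and $B_0$ have intersection $B_0\setminus W$ and union
$H'\setminus W_1$. By~\eqref{eq:sub} and~\eqref{eq:above},
$\lambda_K(H'\setminus W_1)=\lambda(H\setminus W_1)=h$. Put
\[
 I=(H\setminus W_1)\setminus B_0,
\]
so that $R\subseteq I\subseteq H\setminus W$. Lemma~\ref{lem:interval} in
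$M$ gives $\lambda(I)\le\lambda(H\setminus B_0)=\mu$.

Since $|W_1|\le b$, there is $a\in\{1,\ldots,b+1\}$ such that the layer
$J=B_{a+1}\setminus B_a$ avoids $W_1$. Consider the sets
\[
 B_0\ \subseteq\ B_a\setminus(R\cup W_1)
 \ \subseteq\ B_{a+1}\setminus(R\cup W_1)
 \ \subseteq\ H'\setminus W_1.
\]
Each of the two middle sets is the intersection of $H'\setminus W_1$ with
another set of order $h$ in $K$ lying between $B_0$ and $H'$. Both therefore
have order $h$ in $K$, by~\eqref{eq:sub} and~\eqref{eq:above}. Their
difference is $J$. Lemma~\ref{lem:interval} in $K$ now gives
\[
 \lambda_K(I\setminus R)\ge\lambda_K(J)=\lambda(J)=\mu\ge\lambda(I).
\]
By Lemma~\ref{lem:drop}(ii), equality holds throughout. Since $H\setminus W$
contains $I$, Lemma~\ref{lem:drop}(iii) gives
$\lambda(H\setminus W)=\lambda_K(H'\setminus W)=h$. This proves~(A3).

Theorem~\ref{thm:transfer} applies. The set $R$ and all clumps of $K$ lie in
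$H$, and $|H|\le n_h\le n_{t+1}$. Hence $K$ is a reduction.
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $m$ be an integer with $3b\le m$ and $d_hm\le n_h$. Let $H$ be an inner
set of order $h$ with $|H|>d_hm$. Suppose that every proper subset of $H$
with more than $m$ elements has order greater than $h$. Then $M$ has a
reduction.
\end{proposition}

\begin{proof}
Put $m'=(L+1)m$ and $m''=(L+1)^2m$. Then $m''\le n_h$ and
$|H|>2m''\ge m''+3m$. By~\eqref{eq:below} and the hypothesis,
\begin{equation}\label{eq:proper}
 \text{a proper subset of $H$ of order $j\le h$ has at most
 $\min\{m,n_j\}$ elements.}
\end{equation}
In particular, $\lambda(H\setminus F)\ge h+1$ for every nonempty
$F\subseteq H$ with $|F|\le m''$. Call such a set $F$ a \emph{slice} if
equality holds. Every singleton in $H$ is a slice. By~\eqref{eq:sub}, the
union of two intersecting slices is a slice, provided that it has at most
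$m''$ elements.

\medskip
\noindent\emph{Case 1: there are slices
$F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_L$.}

The sets $H\setminus F_L,\ldots,H\setminus F_0$ form a linked chain of order
$h+1$, by~\eqref{eq:proper}. Take $B_0,B_1,B_2$, $R$, and $K$ from
Proposition~\ref{prop:shorten}. Put $H'=H\setminus R$ and
$F=H\setminus B_1$, so that $H'$ is the disjoint union of $B_0$ and $F$.
Note that $|B_0|>3m$ and $|R|+|F|\le m''$. By
Proposition~\ref{prop:shorten}(ii), subsets of $B_0$ and subsets of $F$ have
the same order in $K$ and $M$. Moreover, $\lambda_K(H')=h$, and
\begin{equation}\label{eq:above2}
 \lambda_K(Z)=\lambda(Z\cup R)\ge h+1
 \qquad(B_0\subseteq Z\subsetneq H').
\end{equation}

Let $W\subseteq H'$ have $\lambda_K(W)=j<h$. Since
$\lambda_K(W\cup B_0)\ge h$ and $\lambda_K(B_0)=h+1$,
inequality~\eqref{eq:sub} gives $\lambda_K(W\cap B_0)\le j+1$.
By~\eqref{eq:proper}, $|W\cap B_0|\le\min\{m,n_{j+1}\}$. Hence
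$|B_0\setminus W|>m$ and $\lambda_K(B_0\setminus W)\ge h+1$.
By~\eqref{eq:posi}, $\lambda_K(W\setminus B_0)\le j$, and so
$|W\setminus B_0|\le n_j$. This proves~(A2). Three such sets $W$ cannot
cover $B_0$, so~(A1) holds.

Suppose in addition that $\lambda_K(H'\setminus W)=h$. If $W$ meets $F$,
then $(H'\setminus W)\cup B_0$ has order at least $h+1$ in $K$,
by~\eqref{eq:above2}. Then~\eqref{eq:sub} gives
$\lambda_K(B_0\setminus W)\le h$, a contradiction. So $W\subseteq B_0$. The
set $I=B_2\setminus B_0$ satisfies $R\subseteq I\subseteq H\setminus W$, and
Proposition~\ref{prop:shorten}(ii) and~(iii) give
\[
 \lambda_K(I\setminus R)=\lambda(B_2\setminus B_1)=\lambda(I).
\]
By Lemma~\ref{lem:drop}(iii), $\lambda(H\setminus W)=h$. Thus~(A3) holds,
and Theorem~\ref{thm:transfer} applies.

Every clump of $K$ lies in $H'$. None lies in $B_0$, because $M$ is
$3$-connected. So every clump meets $F$. As $|R|+|F|\le n_h$, the matroid
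$K$ is a reduction.

\medskip
\noindent\emph{Case 2: there is no such sequence of slices.}

Take $H_0\subseteq H$ from Lemma~\ref{lem:exceptional}. Then
$|H_0|\le\rho+h$. For $u\in H_0$, let $P_u$ be the union of all slices that
contain $u$ and have at most $m'$ elements. Form this union one slice at a
time, omitting slices that add nothing. The first $L+1$ partial unions, if
they existed, would be strictly increasing slices. So there are at most $L$
of them, and $|P_u|\le Lm'$. Put $T=\bigcup_{u\in H_0}P_u$. Then
\[
 H_0\subseteq T
 \qquad\text{and}\qquad
 |T|\le(\rho+h)Lm'\le d_hm<|H|.
\]

Choose $e\in H\setminus T$. Since $H\cap E(N)\subseteq H_0$, we have
$e\in C\cup D$. If $M_e$ has more than $|T|$ pairwise disjoint clumps in
$H$, one of them avoids $T$. In that event, replace $e$ by the element of
this clump given by Lemma~\ref{lem:choice}. We may thus assume that
$e\in H\setminus T$ and that $M_e$ has at most
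$\max\{|T|,\sigma\}\le2n_h$ pairwise disjoint clumps in $H$.

Start with $R=\{e\}$. Since $e\notin H_0$, we have
$\lambda_{M_e}(H\setminus R)=h$. As long as there is a nonempty set
$W\subseteq H\setminus R$ with
\begin{equation}\label{eq:grow}
 |W|\le m
 \qquad\text{and}\qquad
 \lambda_{M_e}\bigl(H\setminus(R\cup W)\bigr)=h,
\end{equation}
add $W$ to $R$. After $a\le L$ steps we have $|R|\le1+am\le m'$. Also
$\lambda(H\setminus R)\le h+1$ by Lemma~\ref{lem:drop}(i), so $R$ is a
slice. By the assumption of this case, the process stops after fewer than
$L$ steps. The final slice $R$ avoids $H_0$, for otherwise $e\in T$.

Put $K=M_R$ and $H'=H\setminus R$. Then $N$ is a minor of $K$, and
$\lambda_K(H')=h$ by the choice of $H_0$. Now $K$ is a minor of $M_e$, and
$H'$ has order $h$ in both. Apply Lemma~\ref{lem:drop}(iii) in $M_e$ to the
complement of $H'$. It shows that every subset of $H'$ has the same order in
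$K$ as in $M_e$.

Let $W\subseteq H'$ have $\lambda_K(W)=j<h$. Then $\lambda(W)\le j+1$, and
$|W|\le\min\{m,n_{j+1}\}$ by~\eqref{eq:proper}. This proves~(A2). It also
proves~(A1), since $|H'|>3m$. If moreover $\lambda_K(H'\setminus W)=h$, then
$W$ satisfies~\eqref{eq:grow}. Since the process has stopped, $W$ is empty.
So~(A3) holds, and Theorem~\ref{thm:transfer} applies. Every clump of $K$
lies in $H'$, and hence is a clump of $M_e$ in $H$. As $|R|\le m'\le n_h$,
the matroid $K$ is a reduction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:chain} and~\ref{thm:splitter}]
By Lemma~\ref{lem:repair}, it suffices to find a reduction of $M$.

Suppose first that, for each $j\le t+1$, every inner set of order $j$ has at
most $n_j$ elements. The set $C\cup D$ is nonempty. By
Lemma~\ref{lem:choice}, it contains an element $e$ such that $M_e$ has at
most $\sigma$ pairwise disjoint clumps. Let $(X,Y)$ be a partition of
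$E(M_e)$ with $\lambda_{M_e}(X)=i\le t$. By Lemma~\ref{lem:inner}, we may
assume that $X$ is inner. Since $\lambda(X)\le i+1$, we have
$|X|\le n_{i+1}$. This is at most $\sigma$ when $i=1$, and at most $s_i$
when $i\ge2$. If $i=0$, then $|X|\le1$. In fact $X$ is empty, because $M$ is
$3$-connected and so $M_e$ has no loop or coloop. Thus $M_e$ is a reduction.

Otherwise, let $h\le t+1$ be least such that some inner set $H^*$ of order
$h$ has more than $n_h$ elements. Then~\eqref{eq:below} holds, and $h\ge2$
because $M$ is $3$-connected. Put $b=n_{h-1}$, $L=L_h$, and
\[
 m_j=3b\,d_h^{\,j}\qquad(0\le j\le L+1),
\]
so that $m_{L+1}=n_h$. Let $A_{L+1}=H^*$. For $j=L,L-1,\ldots,0$ in turn,
let $A_j$ be an inclusion-minimal subset of $A_{j+1}$ that has order at most
$h$ and more than $m_j$ elements. Each $A_j$ is inner, and has order exactly
$h$ by~\eqref{eq:below}.

If $|A_j|>m_{j+1}=d_hm_j$ for some $j\le L$, apply
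Proposition~\ref{prop:minimal} with $H=A_j$ and $m=m_j$. If not, then
$m_j<|A_j|\le m_{j+1}$ for every $j\le L$. In that case
$A_0\subsetneq\cdots\subsetneq A_L$, with $|A_0|>3b$ and $|A_L|\le n_h$, and
Proposition~\ref{prop:long} applies. Either way, $M$ has a reduction.
\end{proof}

Since the bounds are preserved exactly, both theorems can be iterated. We
record what this gives for $k$-connected matroids.

\begin{corollary}\label{cor:connected}
Let $k\ge4$, put $t=k-2$, and let $M$ be a $k$-connected matroid.
\begin{enumerate}
\item Let $\bs=(s_0,\ldots,s_t)$ be $(1,0)$-admissible. There are
$\bs$-connected matroids $M=M_0,M_1,\ldots,M_n$ with $|E(M_n)|\le4s_t$, each
obtained from its predecessor by deleting and contracting at most $g_t$
elements in total.
\item Suppose that $M$ is $\GF(q)$-representable, and let
$\bs=(s_0,\ldots,s_t)$ be $(q,t)$-admissible. For every $k$-connected minor
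$N$ of $M$ with more than $3s_t$ elements, there are $\bs$-connected
matroids $M=M_0,M_1,\ldots,M_n=N$, each obtained from its predecessor by
deleting and contracting at most $g_t$ elements in total.
\end{enumerate}
\end{corollary}

\begin{proof}
A $k$-connected matroid is $(0,1,2,\ldots,t)$-connected. It is therefore
both $\bs$-connected and $(0,1,t,\ldots,t)$-connected. For~(i), apply
Theorem~\ref{thm:chain} until at most $4s_t$ elements remain. For~(ii),
apply Theorem~\ref{thm:splitter} with $\rho=t$ until $N$ is reached.
\end{proof}

\end{document}
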